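\documentclass[]{article}
\usepackage[a4paper,top=2.1cm,bottom=2.6cm,left=2.1cm,right=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,latexsym}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}{\par\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cl}{\mathrm{cl}\,}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
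\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{A singularly perturbed problem of finite elasticity in a periodically perforated domain. Divergence and summation of the dilute expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We study a hyperelastic solid with a periodic array of traction free holes of size $\epsilon$, under a fixed small macroscopic strain. For linear equations, quantities such as the displacement and the effective energy are typically convergent series in $\epsilon$. We show that this fails in finite elasticity, and we find what replaces it. In every dimension and for every real analytic stored energy with isotropic stable linearization, the displacement gradient and the effective energy have expansions in $\epsilon$ and $\log\epsilon$ whose coefficients and remainders of order $j$ are controlled by $e^{Cj^2}$. The exact solution is recovered from its expansion by Gaussian summation. For every plane compressible neo-Hookean material, every smooth hole, and almost every small strain, the coefficients do grow like the exponential of $j^2$, and we compute the exact rate for the leading logarithms. Hence the expansion diverges, belongs to no Gevrey class, and is not generated by an analytic function of finitely many scales $\epsilon^a|\log\epsilon|^b$.

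\vspace{11pt}
\noindent{\bf MOS:} 35B25; 35C20; 35J62; 40G10; 74B20; 74Q15

\section{Introduction}\label{introd}

This paper concerns the dependence of the equilibrium of a porous hyperelastic solid on the size of its pores. Throughout, $n\ge2$, $\alpha\in]0,1[$, and $q$ is a diagonal matrix with positive entries $q_{11},\dots,q_{nn}$. The periodicity cell is
\[
Q\equiv\Pi_{j=1}^n\,]-q_{jj}/2,q_{jj}/2[\,.
\]
The shape of the holes is a bounded connected open set $\Omega\subseteq\R^n$ of class $C^{2,\alpha}$ with connected exterior. The material is described by a stored energy $W$, defined near the identity matrix $I$, such that
\begin{equation}\label{assW}
W\text{ is real analytic},\qquad DW(I)=0,\qquad D^2W(I)A=T(\omega,A)\equiv(\omega-1)(\tr A)I+A+A^t
\end{equation}
for some $\omega>1-(2/n)$. Thus the linearization at the reference state is the Lam\'e system. Given a small real matrix $B$, we set $F\equiv I+B$ and we look for a displacement $u$ such that
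\begin{equation}\label{bvp}
\left\{\begin{array}{ll}
\dv DW(I+Du)=0&\text{in }\R^n\setminus(q\Z^n+\epsilon\,\cl\Omega)\,,\\
u_\#(x)\equiv u(x)-Bx&\text{is $q\Z^n$-periodic}\,,\\
DW(I+Du)\nu=0&\text{on }\epsilon\,\partial\Omega\,.
\end{array}\right.
\end{equation}
We shall see that for small $\epsilon>0$ there is a solution $u(\epsilon,\cdot)$ with small gradient, unique up to a constant. Its energy per cell is
\[
E(\epsilon)\equiv\int_{Q\setminus\epsilon\Omega}W(I+Du(\epsilon,x))\,dx\,.
\]
We call $E$ the effective energy. (On the relation between one-cell energies and homogenization, which we do not discuss, see M\"uller \cite{Mu87} and Neukamm and Sch\"affner \cite{NeSc18}.) We ask two questions about $E(\epsilon)$, about the macroscopic field $Du(\epsilon,x)$, and about the microscopic field $Du(\epsilon,\epsilon t)$.
\begin{enumerate}
\item[(j)] Are they convergent series in $\epsilon$ and in elementary functions of $\epsilon$, such as $\epsilon\log\epsilon$?
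\item[(jj)] If not, how accurate are their asymptotic expansions, and do these determine them?
\end{enumerate}

Dilute expansions for periodic media go back to Rayleigh \cite{Ra92}. For linear problems with small holes, expansions of any order are constructed by Il'in \cite{Il92} and by Maz'ya, Nazarov, and Plamenevskij \cite{MaNaPl00}. For elastic composites see Ammari, Kang, and Lim \cite{AmKaLi06}. Question (j) is the subject of the functional analytic approach of Lanza de Cristoforis \cite{La02}, which has given a positive answer for many linear equations (see Dalla Riva, Lanza de Cristoforis, and Musolino \cite{DaLaMu21}, and also \cite{CoDaDaMu24,DaMu13,FeAm22}). Small denominators may force one to regroup the series when the holes shrink to a corner \cite{CoDaDaMu17}. Our starting point is the paper \cite{DaMu14} of Dalla Riva and Musolino. They consider the Lam\'e system in the geometry of \eqref{bvp}, with a nonlinear traction on the holes, and prove that the solution is real analytic at $\epsilon=0$.

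In all these works the differential operator is linear. A nonlinearity in the principal part is singled out in \cite[\S6.4]{NoSoZo19} as the main difficulty of the theory of topological perturbations. The first order term has been obtained for quasilinear transmission problems by Amstutz and Bonnaf\'e \cite{AmBo17} and by Gangl and Sturm \cite{GaSt19}, and formally for nonlinear elasticity in \cite{GaSt21}. We know of no earlier answer to (j) or (jj) for problem \eqref{bvp}.

We answer (jj) in every dimension. Each of the three quantities has an expansion $\sum_j\epsilon^jP_j(\log(1/\epsilon))$ with polynomial coefficients. Optimal truncation leaves an error $\exp(-C^{-1}\log^2\epsilon)$, and an explicit summation method returns the exact value (Theorem \ref{thm:rep} and Proposition \ref{prop:sum}).

The answer to (j) is negative for one of the most common models of finite elasticity. Let
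\begin{equation}\label{neo}
n=2\,,\qquad W(A)=\tfrac12|A|^2+h(\det A)\,,\qquad h\text{ real analytic near }1\,,\quad h'(1)=-1\,,\quad h''(1)>0\,.
\end{equation}
This is the compressible neo-Hookean solid in plane strain, that is, with parallel cylindrical pores. It satisfies \eqref{assW} with $\omega=h''(1)$. If $B$ is symmetric and $F$ has eigenvalues $\lambda_1<\lambda_2$, we set
\begin{equation}\label{betac}
\beta\equiv\left(\frac{1+h''(\det F)\lambda_2^2}{1+h''(\det F)\lambda_1^2}\right)^{1/2},\qquad c\equiv\frac{\beta+1}{2\sqrt\beta}>1\,.
\end{equation}
Let $e_k$ be the coefficient of $\epsilon^{2k+4}\log^k(1/\epsilon)$ in the expansion of $E$. Our main Theorem \ref{thm:div} states that, for all $h$, $\Omega$, $q$, and for almost all small symmetric $B$,
\[
\limsup_{k\to\infty}|e_k|^{1/k^2}=c\,.
\]
The rate does not depend on the hole or on the lattice. It comes from the fact that a finite strain splits the double characteristic $i$ of the Lam\'e system into the two characteristics $i$ and $i\beta$. We do not prove divergence for bounded holes in dimension $n\ge3$.

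Our method is to regard the shrinking of the hole as a dynamical system acting on nonlinear Dirichlet-to-Neumann maps. Several ideas come from other areas. Expansions with coefficients of size $e^{Cj^2}$ and their summation by Gaussian kernels were studied for $q$-difference equations by Ramis \cite{Ram92} and Zhang \cite{Zh99}. The continuation in $\log\epsilon$ is modelled on Il'yashenko's treatment of Dulac series \cite{Ily91}, which may also diverge (Trifonov \cite{Tr90}), and it uses complex dilations as in \cite{AgCo71}. The recursion which produces divergence resembles those of Mallet-Paret and Nussbaum \cite{MaNu14}. Potential theory in the parameters is used to prove generic divergence by P\'erez-Marco \cite{Pe03}.

Sections \ref{not} and \ref{prel} contain notation and preliminaries. In Section \ref{form} we derive a functional equation for the Dirichlet-to-Neumann map, and in Section \ref{rep} we use it to answer (jj). In Section \ref{logs} we compute the numbers $e_k$, and in Section \ref{div} we answer (j).

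\section{Notation and small solutions}\label{not}

We write $\B$ for the open unit ball of $\R^n$, $\Sp$ for its boundary, and $\theta$ for the variable on $\Sp$. We choose the unit of length so that $\cl\B\subseteq Q$. The letter $\nu$ denotes outward unit normals. Function spaces are complex, $W$ is extended holomorphically, and the products $a\cdot a'$ and $A:A'\equiv\tr(A^tA')$ are bilinear. The letter $C$ denotes constants which may change from line to line. We use freely the Schauder and $L^p$ theory of elliptic systems \cite{AgDoNi64} and the holomorphic Implicit Function Theorem. We always set
\[
\zeta\equiv\log(1/\epsilon)\,,
\]
and we regard functions of $\epsilon$ as functions of $\zeta$.

A vector field defined around $\Omega$ can be extended to $\Omega$ with control of the $L^2$ norm of its symmetric gradient \cite[Ch.~I, \S4]{OlShYo92}, and this estimate is invariant under dilations. Let $v$ be periodic on the perforated space, or be defined on $\B\setminus\epsilon\,\cl\Omega$ and vanish on $\Sp$. By Korn's inequality, its extension $\tilde v$ satisfies
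\begin{equation}\label{korn}
\int|D\tilde v|^2\,dx\le C\int T(\omega,Dv):D\bar v\,dx\,,
\end{equation}
with $C$ independent of the small number $\epsilon$. The first integral is over $Q$ or $\B$, and the second is over the same set without the hole.

We fix $\kappa>0$ such that $C\|D^2W(I+A)-D^2W(I)\|\le1/2$ for $|A|\le\kappa$. A Lipschitz weak solution is called \emph{small} if $\|Du\|_\infty\le\kappa$. Testing with the difference of two small solutions and using \eqref{korn}, we see that \eqref{bvp} has at most one small solution up to constants. In particular, such a solution is real up to a constant. In the same way, there is at most one small solution of
\begin{equation}\label{ball}
\dv DW(I+Dv)=0\ \text{ in }\B\setminus\epsilon\,\cl\Omega\,,\qquad DW(I+Dv)\nu=0\ \text{ on }\epsilon\,\partial\Omega\,,\qquad v=f\ \text{ on }\Sp\,.
\end{equation}
For $\epsilon=0$ we understand \eqref{ball} as the Dirichlet problem in the whole of $\B$.

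\section{Preliminary results on a class of asymptotic expansions}\label{prel}

For $a\ge0$ we set $\Sigma_a\equiv\{\zeta\in\C:|\im\zeta|<3(\re\zeta-a)\}$. What matters is that the opening of this sector exceeds $\pi/2$. If $P$ is a polynomial of degree at most $j$ with values in a Banach space, and $j\ge1$, we set $\|P\|_j\equiv\sup_{|\zeta|\le16j}\|P(\zeta)\|$. The maximum principle gives
\begin{equation}\label{bern}
\|P(\zeta)\|\le\|P\|_j\max\{1,|\zeta|/(16j)\}^j\le\|P\|_j\,e^{|\zeta|/16}\qquad\forall\zeta\in\C\,.
\end{equation}
A polynomial of negative degree is understood to be zero.

\begin{defn}\label{def:G}
A function $\phi$ of the large real variable $\zeta$, with values in a Banach space, is of class $\cG$ if it extends to a bounded holomorphic function on some $\Sigma_a$, and if there are $C>0$ and polynomials $P_j$ of degree at most $j$ such that
\begin{equation}\label{G}
\|P_J\|_J\le e^{CJ^2},\qquad\Big\|\phi(\zeta)-\sum_{0\le j<J}e^{-j\zeta}P_j(\zeta)\Big\|\le e^{CJ^2}e^{-(J-1/2)\zeta}\qquad\forall J\ge1\,,\ \forall\zeta\in]a,+\infty[\,.
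\end{equation}
\end{defn}

The $P_j$ are determined by $\phi$. If we take $J$ closest to $\zeta/(2C)$, the error in \eqref{G} is $\exp(-\zeta^2/(4C)+O(\zeta))$.

We shall use the following form of the Phragm\'en--Lindel\"of principle. Let $\phi$ be holomorphic and bounded by $M$ on $\Sigma_a$, and bounded by $Me^{-p(\zeta-a)}$ for real $\zeta$, where $p>0$. Then
\begin{equation}\label{PL}
\|\phi(\zeta)\|\le M\exp\big(-p(\re\zeta-a-|\im\zeta|/3)\big)\qquad\forall\zeta\in\Sigma_a\,.
\end{equation}
Indeed, the usual principle applies to $\phi(\zeta)e^{p(1\pm i/3)(\zeta-a)}$ in the two halves of $\Sigma_a$.

The next Proposition shows how to recover a function of class $\cG$ from its expansion.

\begin{prop}\label{prop:sum}
Let $\phi$, $a$, $C$ be as in Definition \ref{def:G}, and let $\zeta>a$. Then the series
\[
\sum_{j\ge0}e^{-t\partial_\zeta^2}\big[e^{-j\zeta}P_j(\zeta)\big]\equiv\sum_{j\ge0}e^{-tj^2-j\zeta}\,\big(e^{-t\partial^2}P_j\big)(\zeta+2tj)
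\]
converges for $t>4C$. Its sum continues real analytically to all $t>0$, and the continuation tends to $\phi(\zeta)$ as $t\to0^+$.
\end{prop}
\begin{pf}
For $b>a$ let $\gamma_b$ be the path $w=b+|y|+2iy$, $y\in\R$. On it we have $\re(w-\zeta)^2\le2(b-\zeta)^2-2y^2$. Hence
\[
K_t\phi\equiv\frac1{i\sqrt{4\pi t}}\int_{\gamma_b}e^{(w-\zeta)^2/(4t)}\phi(w)\,dw
\]
is independent of $b$ and real analytic in $t>0$. Taking $b=\zeta$ and rescaling $y$ by $\sqrt t$, we get $K_t\phi\to\phi(\zeta)$ as $t\to0^+$. If we replace $\phi$ by $e^{-jw}P_j(w)$, we may deform the path to a vertical line, and we obtain the $j$-th term of the series. So it suffices to show that $K_tr_J\to0$, where $r_J$ is the remainder in \eqref{G}.

Let $a_J\equiv a+1+2CJ$. On $\Sigma_{a_J}$ we have $|w|\le4\re w$, and \eqref{bern} gives $\|e^{-jw}P_j(w)\|\le e^{-j/4}$ for $1\le j<J$. Thus $r_J$ is bounded on $\Sigma_{a_J}$ uniformly in $J$. For real $w$ it is bounded by $e^{-(J-1/2)(w-a_J)}$. We apply \eqref{PL} and take $b=2a_J$. Then $\|K_tr_J\|$ is at most a constant times $\exp\big((2a_J-\zeta)^2/(2t)-(J-1/2)a_J\big)$, which tends to $0$ if $t>4C$.
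\end{pf}

To substitute expansions into holomorphic maps we need a technical Lemma.

\begin{lem}\label{lem:taylor}
Let $\Psi$ be holomorphic and bounded by $M$ on the ball of centre $0$ and radius $\delta$ of a Banach space. Let $J\ge2$, $R\ge16$, and $eJR^{-(J-1)/2}\le\delta/2$. For $1\le j<J$ let $P_j$ be a polynomial of degree at most $j$ with $\|P_j\|_j\le R^{j^2}$. Let $\Psi_m(\zeta)$ be the coefficient of $z^m$ in $\Psi(\sum_jz^jP_j(\zeta))$. Then $\|\Psi_J\|_J\le MR^{J^2-J/2}$. Moreover, if $\zeta\ge J\log R$, then $p(\zeta)\equiv\sum_je^{-j\zeta}P_j(\zeta)$ has norm less than $\delta/2$ and
\[
\Big\|\Psi(p(\zeta))-\sum_{m\le J}e^{-m\zeta}\Psi_m(\zeta)\Big\|\le2MR^{J^2+J/4}e^{-(J+1/2)\zeta}\,.
\]
\end{lem}
\begin{pf}
Let $\zeta\in\C$, $t\equiv\max\{1,|\zeta|/(16J)\}$, and $z_0\equiv R^{-(J-1/2)}/t$. We have $(J/j)^j\le e^{J-j}$ and $j(J-j-\frac12)\ge\frac12(J-1)+\frac12(J-1-j)$. So by \eqref{bern}, for $|z|\le z_0$,
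\[
\|z^jP_j(\zeta)\|\le e^{J-j}R^{-j(J-j-1/2)}\le eR^{-(J-1)/2}\,.
\]
The sum over $j$ is less than $\delta/2$, and Cauchy's estimates give $\|\Psi_m(\zeta)\|\le Mz_0^{-m}$. This proves the first claim. If $\zeta\ge J\log R$, then $t\le e^{\zeta/(16J)}$ and $e^{-\zeta}/z_0\le R^{-7/16}\le1/2$. Hence the tail of the Taylor series is at most $2MR^{(J-1/2)(J+1)}e^{-(J+7/8)\zeta}$. We conclude by using $e^{-3\zeta/8}\le R^{-3J/8}$.
\end{pf}

\begin{prop}\label{prop:closure}
Let $\phi$ be of class $\cG$. Then the following functions are of class $\cG$, and their expansions are obtained by formal computation.
\begin{enumerate}
\item[(i)] $\phi(\zeta+b)$, for $b\in\R$.
\item[(ii)] $\Psi(\phi(\zeta))$, for $\Psi$ holomorphic near $P_0$.
\item[(iii)] $\int_0^\infty e^{nt}\phi(\zeta+t)\,dt$, provided that $P_j=0$ for all $j\le n$.
\end{enumerate}
\end{prop}
\begin{pf}
For (i) and (iii), the bounds \eqref{G} follow by translating or integrating \eqref{bern} and \eqref{G}. Boundedness on the sector in (iii) follows from \eqref{PL} with $p=n+1/2$.

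For (ii) we may assume that $P_0=0$ and that $\Psi$ is bounded and Lipschitz on a ball. By \eqref{PL}, $\phi$ maps some $\Sigma_{a'}$ into this ball. We fix $R\ge e^C$ so large that Lemma \ref{lem:taylor} applies for all $J\ge2$. The formal coefficient of order $J$ is $\Psi_J+d\Psi(0)P_J$, and it obeys the required bound. For $\zeta\ge J\log R$ the remainder estimate follows from the Lemma and the Lipschitz property. For $a'<\zeta\le J\log R$ it holds with a larger $C$, because the partial sum and $e^{J\zeta}$ are both $e^{O(J^2)}$. The case $J=1$ is immediate.
\end{pf}

\section{Formulation of an auxiliary problem in terms of a functional equation}\label{form}

In this Section and in the next one, $W$ satisfies \eqref{assW}. We set
\[
\cE\equiv C^{2,\alpha}(\Sp,\C^n)/\C^n\,,\qquad\cF\equiv\Big\{\sigma\in C^{1,\alpha}(\Sp,\C^n):\int_\Sp\sigma=0\Big\}\,,\qquad\langle\sigma,f\rangle\equiv\int_\Sp\sigma\cdot f\,.
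\]
When \eqref{ball} has a small solution of class $C^{2,\alpha}$, we call it $v_{\epsilon,f}$, and we write $v_f\equiv v_{0,f}$. We set
\[
\Lambda_\epsilon(f)\equiv DW(I+Dv_{\epsilon,f})\nu_{|\Sp}\in\cF\,,\qquad S_\epsilon\equiv\Lambda_\epsilon-\Lambda_0\,,\qquad H_\epsilon(f)\equiv\delta_1\epsilon^nDv_{\epsilon,f}(\epsilon\,\cdot)_{|\partial\Omega}\,,
\]
where $\delta_1>0$ will be chosen below. By the Implicit Function Theorem, these maps are holomorphic on a neighbourhood of $0$ in $\cE$, which for the moment depends on $\epsilon$. Our unknown is the pair $X_\epsilon\equiv(S_\epsilon,H_\epsilon)$.

We first study the dilations $\cI_\mu(f)\equiv\mu^{-1}v_f(\mu\,\cdot)_{|\Sp}\in\cE$, where $0<\mu<1$. By uniqueness, $\cI_\mu\circ\cI_{\mu'}=\cI_{\mu\mu'}$.

\begin{lem}\label{lem:zoom}
The map $\cI_\mu(f)$, and the transpose $d\cI_\mu(f)^t$ of its differential as an operator from $\cF$ to $\cF$, extend holomorphically to a neighbourhood of $(\mu,f)=(0,0)$. Moreover, $\cI_0(f)(\theta)=Dv_f(0)\theta$.
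\end{lem}
\begin{pf}
We use the parameter trick (cf.~Angenent \cite{An90}). We represent $f$ by a function of mean zero. Let $\chi\in C_c^\infty(\frac12\B)$ equal $1$ near $0$. For small $z\in\R^n$ we pull back the equation by $x\mapsto x+\chi(x)z$. The new equation depends holomorphically on $z$. By the Implicit Function Theorem, $v_f(x+\chi(x)z)$ extends holomorphically in $(z,f)$, with values in $C^{2,\alpha}(\cl\B)$. Taking $x=0$, we see that $v_f(z)$ is holomorphic near $(z,f)=(0,0)$. Since $\cI_\mu(f)(\theta)=(v_f(\mu\theta)-v_f(0))/\mu$, the claims on $\cI_\mu$ follow.

Next we apply the same change of variables to the Green matrix with pole $z$ of the linearized Dirichlet problem at $v_f$. We obtain a system in divergence form with a Dirac mass at $0$ as datum. Its coefficients are holomorphic in $(z,f)$ with values in $C^{1,\alpha}$, and are close to those of the Lam\'e system. So its solution is holomorphic with values in $W^{1,p}_0$ for a fixed $p\in]1,n/(n-1)[$, and, by boundary regularity, with values in $C^{2,\alpha}$ near $\Sp$. Therefore the Poisson kernel $K(z,f)$, defined by $(dv_f[g])(z)=\int_\Sp K(z,f)^tg$, is holomorphic with values in $C^{1,\alpha}(\Sp)$. It remains to observe that
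\[
d\cI_\mu(f)^t\sigma=\int_\Sp\frac{K(\mu\theta,f)-K(0,f)}{\mu}\,\sigma(\theta)\,d\theta\qquad\forall\sigma\in\cF\,.
\]
\end{pf}

By Schwarz's Lemma, $\|\cI_\mu(f)\|\le C|Dv_f(0)|+C|\mu|\,\|f\|$. Moreover, $Dv_{\cI_\mu(f)}(0)=Dv_f(0)$ for positive $\mu$, and hence for complex $\mu$. With this constant $C$ we set
\[
N(f)\equiv\max\{|Dv_f(0)|,\|f\|/(2C)\}\,,\qquad\cU_\eta\equiv\{f:N(f)<\eta\}\,.
\]
Near $0$, the function $N$ is Lipschitz and comparable to the norm. There is $\mu_0>0$ such that $N(\cI_\mu(f))\le N(f)$ for $|\mu|\le\mu_0$ and small $f$. So $\cI_\mu$ maps $\cU_\eta$ to itself for all small $\eta$.

Let $\cX_\eta$ be the space of bounded holomorphic maps $X=(S,H)$ from $\cU_\eta$ to $\cF\times C^0(\partial\Omega,\C^{n\times n})$, with the supremum norm $\|\cdot\|_\eta$. On it we define
\[
(\cL_\mu X)(f)\equiv\mu^n\Big(d\cI_\mu(f)^tS(\cI_\mu(f))\,,\ H(\cI_\mu(f))\Big)\,.
\]
Then $\|\cL_\mu\|\le C_0|\mu|^n$ for $|\mu|\le\mu_0$, with $C_0$ independent of $\eta$. The chain rule gives $\cL_\mu\cL_{\mu'}=\cL_{\mu\mu'}$. By Cauchy's estimates and by comparing coefficients, we deduce that
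\begin{equation}\label{Pi}
\cL_\mu=\sum_{j\ge n}\mu^j\Pi_j\,,\qquad\|\Pi_j\|\le C_0\mu_0^{n-j}\,,\qquad\Pi_j\Pi_l=\delta_{j,l}\Pi_j\,.
\end{equation}
These operators commute with restriction to a smaller $\eta$. We fix $\tau_0\ge2$ such that $e^{-\tau_0}\le\mu_0/2$ and $C_0e^{-\tau_0/2}\le1/2$, and we set
\[
\cT\equiv\{\tau\in\C:\tau_0\le\re\tau\le3\tau_0\,,\ |\im\tau|\le9\tau_0\}\,,\qquad\mu\equiv e^{-\tau}\,.
\]

Let $\tau\in\cT$ be real, and let $f\in\cE$ and $\sigma\in\cF$ be small. We look for a continuous and piecewise $C^{2,\alpha}$ function $v$ near $0$ such that
\begin{equation}\label{layer}
\dv DW(I+Dv)=0\ \text{ in }\B\setminus\mu\Sp\,,\qquad[DW(I+Dv)\nu](\mu\theta)=\sigma(\theta)\,,\qquad v=f\ \text{ on }\Sp\,.
\end{equation}
The bracket denotes the outer minus the inner value. We set
\[
\cI(\tau,f,\sigma)\equiv\mu^{-1}v(\mu\,\cdot)_{|\Sp}\in\cE\,,\qquad\cO(\tau,f,\sigma)\equiv DW(I+Dv)\nu_{|\Sp}-\Lambda_0(f)\in\cF\,.
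\]

\begin{lem}\label{lem:layer}
The maps $\cI$ and $\cO$ are well defined, and they extend to bounded holomorphic maps on a neighbourhood of $\cT\times\{(0,0)\}$. They satisfy
\[
\cI(\tau,f,0)=\cI_\mu(f)\,,\qquad\cO(\tau,f,0)=0\,,\qquad\partial_\sigma\cO(\tau,f,0)=\mu^nd\cI_\mu(f)^t\,.
\]
\end{lem}
\begin{pf}
Let $\chi$ be smooth and nonincreasing on $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ near $1$. We pull back \eqref{layer} by $\Phi_\tau(x)\equiv e^{-(\tau-\tau_0)\chi(|x|)}x$. The new problem has the fixed interface $e^{-\tau_0}\Sp$. At $x=r\theta$,
\[
D\Phi_\tau=e^{-(\tau-\tau_0)\chi(r)}\big(I+(a-1)\theta\otimes\theta\big)\,,\qquad a\equiv1-(\tau-\tau_0)r\chi'(r)\,,
\]
and $\re a\ge1$ on $\cT$. So the new problem makes sense for complex $\tau$ and is holomorphic in $\tau$. By the Implicit Function Theorem and the compactness of $\cT$, it suffices to prove that its linearization at $v=0$ is invertible for each $\tau\in\cT$.

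The linearized operator $L_\tau$ is the Lam\'e operator with $D$ replaced by $D(\cdot)\,D\Phi_\tau^{-1}$. The determinant of its symbol at $\xi$ is a nonzero multiple of $(a^{-2}\xi_r^2+|\xi'|^2)^n$, where $\xi_r$ and $\xi'$ are the radial and tangential parts of $\xi$. Hence $L_\tau$ is elliptic. Near $\Sp$ and near the interface, $\Phi_\tau$ is a constant multiple of the identity, so the boundary and transmission conditions are the classical ones. Thus the linearized problem is Fredholm. Its index is $0$, as it is for $\tau=\tau_0$.

Let $w$ belong to the kernel. Then $w$ is smooth across the interface. The kernel is finite dimensional and invariant under the action $w\mapsto O^tw(O\,\cdot)$ of $SO(n)$. So all the functions $w(r\,\cdot)$ lie in one finite dimensional sum $\mathcal V$ of isotypic components of $C^\infty(\Sp,\C^n)$. Near $0$, $w$ solves the Lam\'e system and is a sum of homogeneous polynomial solutions. The one of degree $m$ is biharmonic, and so it involves only spherical harmonics of degrees $m$ and $m-2$. Hence the sum is finite, and $w=P\circ\Phi_\tau$ near $0$ for a polynomial solution $P$ of the Lam\'e system.

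By the chain rule, $L_\tau(P\circ\Phi_\tau)=0$ in $\B$. On $\mathcal V$-valued functions of $r$, the equation $L_\tau w=0$ is a linear ordinary differential system, whose leading coefficient is invertible by ellipticity. Therefore $w=P\circ\Phi_\tau$ in $\B$. Then $P=0$ on $\Sp$, so that $P=0$ and $w=0$.

For real $\tau$ the first two identities are clear. The third follows from Betti's formula on the two sides of $\mu\Sp$, which gives $\langle\partial_\sigma\cO\,\sigma,g\rangle=\mu^{n-1}\langle\sigma,(dv_f[g])(\mu\,\cdot)\rangle$. They extend to complex $\tau$ by analytic continuation.
\end{pf}

We can now describe the effect of shrinking the hole by the factor $\mu$.

\begin{prop}\label{prop:R}
There are $\eta_*,c_1,C_1>0$ with the following property. Let $0<\eta'<\eta''\le\eta_*$ and $d\equiv\eta''-\eta'$. Then there is a map $\cR_\tau X\in\cX_{\eta'}$, defined and holomorphic for $\tau\in\cT$ and $X\in\cX_{\eta''}$ with $\|X\|_{\eta''}<c_1d$, such that
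\begin{equation}\label{quad}
\|\cR_\tau X-\cL_\mu X\|_{\eta'}\le C_1\|X\|_{\eta''}^2/d\,.
\end{equation}
If $\tau$ is real, if $v_{\epsilon,f}$ exists for all $f\in\cU_{\eta''}$, and if $X_\epsilon\in\cX_{\eta''}$ has norm less than $c_1d$, then $v_{\mu\epsilon,f}$ exists for all $f\in\cU_{\eta'}$ and
\begin{equation}\label{feq}
X_{\mu\epsilon}=\cR_\tau X_\epsilon\,.
\end{equation}
\end{prop}
\begin{pf}
We take $\eta_*$ so small that Lemma \ref{lem:layer} applies to $f\in\cU_{\eta_*}$ and $\|\sigma\|\le2\eta_*$, and that for real $\tau$ the corresponding solutions of \eqref{layer} have gradient at most $\kappa/2$. Let $f\in\cU_{\eta'}$ and $\|\sigma\|\le c_1d$. If $c_1$ is small, then $N(\cI(\tau,f,\sigma))\le\eta'+d/2$. At such points, Cauchy's estimates give $\|dS\|\le C\|X\|_{\eta''}/d$. So, for $c_1$ small, the equation
\[
\sigma=S(\cI(\tau,f,\sigma))
\]
is solved by contraction. The solution is holomorphic in $(\tau,f,X)$ and has norm at most $\|X\|_{\eta''}$. We set
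\[
f'\equiv\cI(\tau,f,\sigma)\,,\qquad(\cR_\tau X)(f)\equiv\big(\cO(\tau,f,\sigma),\mu^nH(f')\big)\,.
\]
This map is pointwise holomorphic and bounded by $C\|X\|_{\eta''}$, so it is holomorphic with values in $\cX_{\eta'}$. Its differential at $X=0$ is $\cL_\mu$ by Lemma \ref{lem:layer}. Then \eqref{quad} follows from Schwarz's Lemma.

Now let $\tau$ be real, $X=X_\epsilon$, and let $v$ solve \eqref{layer}. By uniqueness, $v=\mu v_{f'}(\cdot/\mu)$ in $\mu\B$. Hence the outer traction on $\mu\Sp$ is $\Lambda_0(f')+S_\epsilon(f')=\Lambda_\epsilon(f')$. If we replace $v$ in $\mu\B$ by $\mu v_{\epsilon,f'}(\cdot/\mu)$, we obtain a small solution of \eqref{ball} for the hole of size $\mu\epsilon$. Its gradient is continuous across $\mu\Sp$, because the trace and the traction determine the normal derivative. So it is of class $C^{2,\alpha}$ by elliptic regularity, and \eqref{feq} holds.
\end{pf}

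\begin{prop}\label{prop:X}
There are $\eta,\delta_1,a>0$ such that $v_{\epsilon,f}$ exists and has gradient at most $\kappa/2$ for all $f\in\cU_{2\eta}$ and $\zeta>a$. The function $X(\zeta)=(S(\zeta),H(\zeta))\equiv X_\epsilon$ extends holomorphically to $\Sigma_a$ with values in $\cX_{2\eta}$, and
\[
\|X(\zeta)\|_{2\eta}\le Ce^{-(n-1/2)\re\zeta}\,,\qquad\|H(\zeta)\|_{2\eta}\le Ce^{-n\re\zeta}\qquad\forall\zeta\in\Sigma_a\,.
\]
\end{prop}
\begin{pf}
Let $v$ and $v+w$ solve the linearization of \eqref{ball} at $0$, without and with the hole, for the same datum $f$. Then
\[
\int_{\B\setminus\epsilon\Omega}T(\omega,Dw):D\bar w=\int_{\epsilon\Omega}T(\omega,Dv):D\bar{\tilde w}\,.
\]
So $\|Dw\|_{L^2}\le C\epsilon^{n/2}\|f\|$ by \eqref{korn}, and boundary regularity gives $\|dS_\epsilon(0)\|\to0$ as $\epsilon\to0$.

Fix $c_2\in]0,c_1[$ with $C_1c_2\le e^{-3n\tau_0}/2$. We choose first $\epsilon_0=e^{-\zeta_0}$, then $\delta_1$, and then $\eta\le\eta_*/4$, so small that $\|X_{\epsilon_0}\|_{4\eta}\le c_2\eta$ and $|Dv_{\epsilon_0,f}|\le\kappa/2$ for $f\in\cU_{4\eta}$. Let $\eta_m\equiv2\eta(1+2^{-m})$, so that $\eta_m-\eta_{m+1}=2^{-m}\eta$. We claim that
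\[
\|\cR_\tau^mX_{\epsilon_0}\|_{\eta_m}\le c_2\eta\,|\mu|^{(n-1/2)m}\qquad\forall\tau\in\cT\,,\ \forall m\ge0\,.
\]
Indeed, the right hand side is at most $c_22^{-m}\eta$. Hence by \eqref{quad} one more step multiplies the norm by at most $C_0|\mu|^n+C_1c_2\le|\mu|^{n-1/2}$. The norm of the second component is multiplied by at most $|\mu|^n$.

For real $\tau$, Proposition \ref{prop:R} and its proof give the existence of the solutions, the gradient bound, and the equality $X(\zeta_0+m\tau)=\cR_\tau^mX_{\epsilon_0}$. We use this equality to define $X$ on the interior of each rectangle $\zeta_0+m\cT$. The definitions agree on the real axis, and thus on the intersections of the rectangles. These cover $\Sigma_a$ for $a\equiv\zeta_0+\tau_0$.
\end{pf}

\section{A representation theorem for the family $\{u(\epsilon,\cdot)\}$ and for its energy}\label{rep}

We first expand the solution of the functional equation \eqref{feq}.

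\begin{thm}\label{thm:X}
The function $X$ of Proposition \ref{prop:X} is of class $\cG$ with values in $\cX_\eta$. Its coefficient $P_j$ has degree at most $(j/n)-1$.
\end{thm}
\begin{pf}
Let $R$ be a large number. In this proof, constants do not depend on $J$ or $R$. We construct the $P_j$ by induction, with the stated degrees. We set $p_J\equiv\sum_{j<J}e^{-j\zeta}P_j$ and $r_J\equiv X-p_J$, and we require that, in the space $\cX_{\eta(1+1/J)}$,
\begin{equation}\label{ind}
\|P_j\|_j\le R^{j^2}\quad(n\le j<J)\,,\qquad\|r_J(\zeta)\|\le R^{(J-1/2)^2}e^{-(J-1/2)\zeta}\quad(\zeta>a)\,.
\end{equation}
For $J=n$ this follows from Proposition \ref{prop:X}. We assume \eqref{ind}, and from now on we estimate in $\cX_{\eta(1+1/(J+1))}$. We set $a_J\equiv J\log R$, and we say that a function is \emph{negligible} on an interval if it is bounded there by
\[
C^JR^{J^2+J/4}e^{-(J+1/2)\zeta}\,.
\]

\emph{Step 1. The equation for the remainder.} Let $\tau\in[\tau_0,3\tau_0]$. By Proposition \ref{prop:R}, $\Psi\equiv\cR_\tau-\cL_\mu$ is holomorphic and bounded by $C$ on the ball of radius $\delta\equiv c_1\eta/(J(J+1))$ of $\cX_{\eta(1+1/J)}$. On the ball of radius $\delta/2$ we have $\|d\Psi(Y)\|\le CJ^2\|Y\|$. If $R$ is large, Lemma \ref{lem:taylor} applies for all $J\ge2$. For $\zeta\ge a_J$, both $X(\zeta)$ and $p_J(\zeta)$ lie in the smaller ball and have norm at most $CR^Je^{-\zeta}$. Hence
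\[
\|\Psi(X(\zeta))-\Psi(p_J(\zeta))\|\le CJ^2R^{J^2+1/4}e^{-(J+1/2)\zeta}\,.
\]
By \eqref{feq} and Lemma \ref{lem:taylor}, $r_J(\zeta+\tau)-\cL_\mu r_J(\zeta)$ is the sum of $e^{-J\zeta}\Psi_J(\zeta)$, of a negligible function, and of polynomials multiplied by $e^{-j\zeta}$ with $j<J$. These polynomials vanish, because $r_J=O(e^{-(J-1/2)\zeta})$. Thus
\begin{equation}\label{rem}
r_J(\zeta+\tau)-\cL_\mu r_J(\zeta)-e^{-J\zeta}\Psi_J(\zeta)\quad\text{is negligible on }[a_J,+\infty[\,.
\end{equation}
Since $\Psi$ vanishes to second order at $0$, the degree of $\Psi_J$ is at most $(J/n)-2$.

\emph{Step 2. A polynomial solution.} Let $\tau=\tau_0$. By \eqref{Pi},
\[
(z-\cL_\mu)^{-1}=z^{-1}\Big(1+\sum_j\frac{\mu^j}{z-\mu^j}\Pi_j\Big)\,.
\]
So $y\mapsto(\mu^Je^{\tau_0y}-\cL_\mu)^{-1}$ is meromorphic for $|y|\le1/\tau_0$, with at most a simple pole at $0$ and no other pole. It is bounded by $C^J$ for $|y|=1/\tau_0$. Let $\sum_{m\ge-1}Z_my^m$ be its Laurent series, and set $P\equiv\sum_{m\ge-1}Z_m\partial^m\Psi_J$, where $\partial^{-1}$ is the primitive vanishing at $0$. Then
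\[
\mu^JP(\zeta+\tau_0)-\cL_\mu P(\zeta)=\Psi_J(\zeta)\,,\qquad\deg P\le(J/n)-1\,,\qquad\|P\|_J\le C^JR^{J^2-J/2}\,.
\]
Here we used Bernstein's inequality, by which $\partial$ does not increase the norm $\|\cdot\|_J$.

\emph{Step 3. The linear recursion.} Let $r\equiv r_J-e^{-J\zeta}P$. Then $\Delta(\zeta)\equiv r(\zeta+\tau_0)-\cL_\mu r(\zeta)$ is negligible on $[a_J,+\infty[$. By \eqref{ind} and \eqref{bern}, $r$ itself is negligible on $]a,a_J+\tau_0]$.

Let $\Pi'\equiv1-\sum_{j\le J}\Pi_j$. By \eqref{Pi}, $\|\cL_\mu^m\Pi'\|\le C^J\mu^{(J+1)m}$ for all $m\ge0$. Iterating the recursion from $[a_J,a_J+\tau_0]$, we find that $\Pi'r$ is negligible on $[a_J,+\infty[$.

For $j\le J$, the increment of $e^{j\zeta}\Pi_jr(\zeta)$ over a step $\tau_0$ is $e^{j(\zeta+\tau_0)}\Pi_j\Delta(\zeta)$. Summing these increments to infinity, we find a bounded $\tau_0$-periodic function $\pi_j$, with values in the range of $\Pi_j$, such that $\Pi_jr-e^{-j\zeta}\pi_j$ is negligible on $[a_J,+\infty[$. For $j<J$ we have $\pi_j=0$, because $r=O(e^{-(J-1/2)\zeta})$. Hence $r-e^{-J\zeta}\pi_J$ is negligible on $[a_J,+\infty[$. Evaluation on $[a_J,a_J+\tau_0]$ gives $\|\pi_J\|\le C^JR^{J^2-J/4}$. It follows that $r-e^{-J\zeta}\pi_J$ is negligible on the whole of $]a,+\infty[$.

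\emph{Step 4. Conclusion.} We insert this information in \eqref{rem} for an arbitrary $\tau\in[\tau_0,3\tau_0]$. Since $\cL_\mu\pi_J=\mu^J\pi_J$, the bounded periodic function $\pi_J(\zeta+\tau)-\pi_J(\zeta)$ equals a polynomial plus $o(1)$. So it is constant, and the constant is $0$ because $\pi_J$ is bounded. Thus $\pi_J$ has an interval of periods and is constant. We set $P_J\equiv P+\pi_J$. If $R$ is large, independently of $J$, the estimates above give \eqref{ind} for $J+1$.
\end{pf}

We now return to the periodic problem and answer question (jj).

\begin{thm}\label{thm:rep}
Let $n\ge2$ and let $W$ satisfy \eqref{assW}. There is $b_*>0$ such that the following statements hold for every real matrix $B$ with $|B|<b_*$.
\begin{enumerate}
\item[(i)] For all small $\epsilon>0$, problem \eqref{bvp} has a small solution $u(\epsilon,\cdot)$. It is of class $C^{2,\alpha}$ and unique up to a constant.
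\item[(ii)] If $K\subseteq\R^n\setminus q\Z^n$ is compact, then $Du(\epsilon,\cdot)_{|K}-B$ is of class $\cG$ with values in $C^0(K)$. Its $j$-th coefficient has degree at most $(j/n)-1$.
\item[(iii)] $Du(\epsilon,\epsilon\,\cdot)_{|\partial\Omega}$ is of class $\cG$ with values in $C^0(\partial\Omega)$.
\item[(iv)] $E$ is of class $\cG$. Its coefficients of orders $0$ and $n$ are constant. For the other values of $j$, the $j$-th coefficient has degree at most $(j/n)-2$.
\end{enumerate}
In particular, the functions in (ii)--(iv) are the sums of their expansions in the sense of Proposition \ref{prop:sum}.
\end{thm}
\begin{pf}
We take $b_*\le\kappa/2$ so small that the function $B\theta$ belongs to $\cU_\eta$ and that $\A\equiv D^2W(F)$ is strongly elliptic. Fix $r\in]0,1]$. Given $(S,H)\in\cX_\eta$, we look for a periodic $u_\#$ of class $C^{2,\alpha}$ outside $q\Z^n+r\B$, modulo constants, such that
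\begin{equation}\label{outer}
\dv DW(F+Du_\#)=0\,,\qquad DW(F+Du_\#(r\theta))\theta=(\Lambda_0+S)(B\theta+g_r)\,,\qquad g_r(\theta)\equiv u_\#(r\theta)/r\,.
\end{equation}
For $S=0$ we have the solution $u_\#=0$. The linearization there is equivalent to a transmission problem for $\dv(\A D\,\cdot)$ on the torus. So it is an isomorphism onto the data with zero total force. The nonlinear map in \eqref{outer} takes values in this space, by the Divergence Theorem. Hence \eqref{outer} has a solution which depends holomorphically on $S$ near $0$.

We take $S=S_{\epsilon/r}=S(\zeta+\log r)$, and we continue $u=Bx+u_\#$ inside $r\B$ by $r\,v_{\epsilon/r,\,B\theta+g_r}(\cdot/r)$. For small $\epsilon$ this is a small solution of \eqref{bvp}, of class $C^{2,\alpha}$ as in Proposition \ref{prop:R}. By uniqueness it does not depend on $r$. This proves (i). By Theorem \ref{thm:X} and Proposition \ref{prop:closure}, $u_\#$ is of class $\cG$ with values in $C^{2,\alpha}(\cl Q\setminus r\B)/\C^n$. The bound on the degrees is preserved by substitution, and (ii) follows.

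By Proposition \ref{prop:X} and Theorem \ref{thm:X}, $e^{n\zeta}H(\zeta)$ is of class $\cG$. The function in (iii) is $\delta_1^{-1}e^{n\zeta}H(\zeta)(B\theta+g_1)$, and evaluation is a holomorphic map. So (iii) holds.

We turn to (iv). The linearization of \eqref{bvp} at $u(\epsilon,\cdot)$ is coercive by the choice of $\kappa$. So the solution depends smoothly on $\epsilon>0$, and Hadamard's formula for a traction free boundary gives
\[
\epsilon\frac{dE}{d\epsilon}=-\int_{\epsilon\partial\Omega}W\,x\cdot\nu\,.
\]
Here $W$ and $DW$ are evaluated at $F+Du_\#$, and $\nu$ points out of the hole. A direct computation shows that the vector field $Wx-DW^t(Du_\#\,x-u_\#)$ has divergence $nW$ (cf.~Knops and Stuart \cite{KnSt84}). We integrate over $Q\setminus\epsilon\Omega$ and use periodicity. We obtain
\begin{equation}\label{KS}
\partial_\zeta E+nE=\cJ\equiv\int_{\partial Q}\big(W\,x\cdot\nu-(Du_\#\,x)\cdot DW\nu\big)\,.
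\end{equation}
The part of $\cJ$ which is linear in $u_\#$ vanishes. Indeed, after pairing opposite faces, it is a sum of integrals of tangential derivatives of periodic functions. Therefore
\begin{equation}\label{Jquad}
\cJ=n|Q|W(F)+\int_{\partial Q}\Big(\tfrac12(\A Du_\#:Du_\#)\,x\cdot\nu-(Du_\#\,x)\cdot(\A Du_\#)\nu\Big)+O(\|u_\#\|^3)\,.
\end{equation}
So $\phi\equiv\cJ-n|Q|W(F)$ is of class $\cG$, and its $j$-th coefficient has degree at most $(j/n)-2$. By \eqref{KS}, there is a constant $E_n$ such that
\[
E=|Q|W(F)+E_ne^{-n\zeta}-\int_0^\infty e^{nt}\phi(\zeta+t)\,dt\,.
\]
We conclude by Proposition \ref{prop:closure} (iii).
\end{pf}

\section{The leading logarithms for a plane neo-Hookean solid}\label{logs}

From now on we assume \eqref{neo}. We let $B$ be small, symmetric, and not a multiple of $I$. Since $W$ is isotropic, we may use axes in which $F=\mathrm{diag}(\lambda_1,\lambda_2)$ with $\lambda_1<\lambda_2$. They form an angle $\vartheta$ with the axes of the lattice. With $\beta$ and $c$ as in \eqref{betac}, we set
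\[
s\equiv\frac{\beta-1}{2\sqrt\beta}\,,\qquad\Delta\equiv\lambda_2^2-\lambda_1^2\,,\qquad\rho\equiv\frac{\lambda_2^2+\beta^2\lambda_1^2}{2\beta\lambda_1\lambda_2}\,,\qquad g\equiv\frac{2s(\beta^2-1)\lambda_1\lambda_2}{\rho\beta\Delta}\,.
\]
Then $c^2=1+s^2$, $\rho\ge1$, and $g>0$.

We first describe the solutions of $\dv(\A Dv)=0$ by the method of Stroh \cite{St58}. We have
\begin{align}
\A A&=A+h''(\cof F:A)\cof F+h'\cof A\,,\nonumber\\
D^3W(F)[A,A',A'']&=h'''(\cof F:A)(\cof F:A')(\cof F:A'')+h''\sum_{\text{cyclic}}(\cof F:A)(\cof A':A'')\,,\label{D3}
\end{align}
where the derivatives of $h$ are evaluated at $\det F$. Also, $\cof(a\otimes\xi):(a'\otimes\xi')=\det(a,a')\det(\xi,\xi')$. We use an index $\gamma\in\{1,2,\bar1,\bar2\}$, where a bar denotes complex conjugation of all the objects below. We set
\[
p_1\equiv i\,,\quad p_2\equiv i\beta\,,\quad\xi_\gamma\equiv(1,p_\gamma)\,,\quad z_\gamma\equiv\xi_\gamma\cdot x\,,\quad a_1\equiv F\xi_1\,,\quad a_2\equiv(\cof F)\xi_2\,,\quad A_\gamma\equiv a_\gamma\otimes\xi_\gamma\,,
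\]
and we let $\sigma_\gamma$ be the sign of $\im p_\gamma$. Then
\begin{equation}\label{cofA}
\cof F:A_1=0\,,\qquad h''\cof F:A_2=\beta^2-1\,,\qquad(\A A_\gamma)\xi_\gamma=0\,.
\end{equation}
Hence $a_\gamma f(z_\gamma)$ is a solution for every holomorphic $f$.

Let $N_{\gamma\gamma'}$ be the product of $a_\gamma$ with the second column of $\A A_{\gamma'}$, and let $N_\gamma\equiv N_{\gamma\gamma}$. One finds
\[
N_1=-i\Delta\,,\qquad N_2=i\beta\Delta\,.
\]
By \eqref{cofA}, $\A A_{\gamma'}:A_\gamma=(p_\gamma-p_{\gamma'})N_{\gamma\gamma'}$, so that $N_{\gamma\gamma'}=-N_{\gamma'\gamma}$ for $\gamma\ne\gamma'$. Also by \eqref{cofA}, along a positively oriented curve with length element $dl$ we have $a_\gamma\cdot(\A A_{\gamma'})\nu\,dl=-N_{\gamma\gamma'}dz_{\gamma'}$. Now let $v=\sum a_\gamma f_\gamma(z_\gamma)$ and $\psi=\sum a_\gamma\psi_\gamma(z_\gamma)$, with single valued $f_\gamma$ and $\psi_\gamma$. Then
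\begin{align}
&\cB(v,\psi)\equiv\int_{r\Sp}\big(\psi\cdot(\A Dv)\nu-v\cdot(\A D\psi)\nu\big)=2\sum_\gamma N_\gamma\oint_{r\Sp}f_\gamma\,d\psi_\gamma\,,\label{betti}\\
&\Big(\tfrac12(\A Dv:Dv)\,x\cdot\nu-(Dv\,x)\cdot(\A Dv)\nu\Big)dl=\sum_\gamma N_\gamma z_\gamma f_\gamma'(z_\gamma)^2\,dz_\gamma\,.\label{Mform}
\end{align}
Indeed, in \eqref{betti} the mixed terms are exact differentials. In \eqref{Mform} they cancel, because
\begin{equation}\label{wedge}
z_\gamma\,dz_{\gamma'}-z_{\gamma'}\,dz_\gamma=(p_{\gamma'}-p_\gamma)\,x\cdot\nu\,dl\,.
\end{equation}
The first expression in \eqref{betti} defines $\cB$ for any two solutions in a punctured disc, and it does not depend on $r$. For $m,m'\ge1$ we obtain
\begin{equation}\label{dual}
\cB(a_{\gamma'}z_{\gamma'}^{-m'},a_\gamma z_\gamma^m)=4\pi i\,m\,\sigma_\gamma N_\gamma\,\delta_{\gamma,\gamma'}\delta_{m,m'}\,.
\end{equation}
The operator $\dv(\A D\,\cdot)$ maps the homogeneous polynomial fields of degree $m$ onto those of degree $m-2$. So the homogeneous polynomial solutions of degree $m\ge1$ form a space of dimension $4$. By \eqref{dual}, the functions $a_\gamma z_\gamma^m$ are a basis of it.

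The hole will enter only through the real matrix $M=M(B)$ defined by
\[
M:A\equiv\lim_{\epsilon\to0}\epsilon^{-2}\langle S_\epsilon(B\theta),A\theta\rangle\qquad\forall A\in\C^{2\times2}\,.
\]

\begin{lem}\label{lem:M}
The matrix $M$ is real analytic in $B$, and $MF^t$ is symmetric. For symmetric $B$ we have $M=\mathbb MB+O(|B|^2)$, where $\mathbb M$ is a symmetric negative definite operator on symmetric matrices.
\end{lem}
\begin{pf}
By Theorem \ref{thm:X}, $\epsilon^{-2}S_\epsilon$ converges uniformly on $\cU_\eta$. This gives analyticity and the convergence of the differentials at $0$. Since $DW(Y)Y^t$ is symmetric for all $Y$, the Divergence Theorem gives $\langle\Lambda_\epsilon(B\theta),AF\theta\rangle=0$ for skew symmetric $A$ and $\epsilon\ge0$. So $MF^t$ is symmetric. Finally, the form $\langle d\Lambda_\epsilon(0)\,\cdot,\cdot\rangle$ is symmetric. For real $f$, its value at $(f,f)$ is the minimum of $\int_{\B\setminus\epsilon\Omega}T(\omega,Dv):Dv$ among the $v$ which equal $f$ on $\Sp$. Testing with $v=Ax$, which is the minimizer for $\epsilon=0$, we get $\mathbb MA:A\le-|\Omega|\,T(\omega,A):A$.
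\end{pf}

We define two sequences of complex numbers by
\begin{equation}\label{init}
\begin{split}
4\pi\Delta\,U_0&\equiv\lambda_1M_{11}-\lambda_2M_{22}+i(\lambda_1M_{12}+\lambda_2M_{21})\,,\\
4\pi\Delta\,V_0&\equiv\rho\big(\beta^{-1}\lambda_2M_{11}-\beta\lambda_1M_{22}+i(\lambda_2M_{12}+\lambda_1M_{21})\big)\,,
\end{split}
\end{equation}
and, for $k\ge1$, by
\begin{equation}\label{rec}
\begin{split}
kU_k&=-g\sum_{j+l=k-1}s^{2j}\,V_l\,\big(c^{2l+1}\bar V_j-c^{-2k-1}\bar U_j\big)\,,\\
kV_k&=\rho^2g\sum_{j+l=k-1}s^{2j}\,U_l\,\big(c^{2l+1}\bar U_j-c^{-2k-1}\bar V_j\big)\,.
\end{split}
\end{equation}
Let $w_k$ be the coefficient of $\epsilon^{2k+2}\zeta^k$ in the expansion of $u_\#$. It is a real periodic function on $\R^2\setminus q\Z^2$, defined up to a constant. Let $\wp_\gamma$ be the Weierstrass function of the image of the period lattice under $z_\gamma$. The next Proposition determines all the $w_k$.

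\begin{prop}\label{prop:wk}
Let $y_{1,k}\equiv U_k$ and $y_{2,k}\equiv-\beta^kV_k/\rho$. There are constants $t_\gamma$ such that
\begin{equation}\label{wk}
Dw_k=-\sum_\gamma A_\gamma\big(y_{\gamma,k}\,\wp_\gamma^{(2k)}(z_\gamma)+\delta_{k,0}t_\gamma\big)\qquad\forall k\ge0\,.
\end{equation}
\end{prop}
\begin{pf}
The coefficients of order $j$ of $u_\#$ and of $S$ have degree at most $(j/2)-1$. We call \emph{leading} those of the monomials $\epsilon^{2j+2}\zeta^j$. In any holomorphic function of $u_\#$ and $S$, the nonlinear terms do not contribute to $\epsilon^{2k+2}\zeta^k$. They contribute to $\epsilon^{2k+2}\zeta^{k-1}$ only through quadratic expressions in leading coefficients with indices $j+l=k-1$. In particular, $\dv(\A Dw_k)=0$.

Let $\psi$ be a homogeneous polynomial solution of degree $m\ge1$. For $r\in]0,1]$ we set
\[
\Theta(r)\equiv\int_{r\Sp}\Big(\psi\cdot\big(DW(F+Du_\#)-DW(F)\big)\nu-u_\#\cdot(\A D\psi)\nu\Big)\,.
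\]
By \eqref{outer} and Betti's formula, and by the Divergence Theorem, we have
\begin{align}
\Theta(r)&=r^{m+1}\big\langle S(\zeta+\log r)(B\theta+g_r)+\Lambda_0(B\theta+g_r)-\Lambda_0(B\theta)-d\Lambda_0(B\theta)g_r\,,\,\psi\big\rangle\,,\label{Th1}\\
\Theta(1)-\Theta(r)&=\int_{\B\setminus r\B}\big(DW(F+Du_\#)-DW(F)-\A Du_\#\big):D\psi\,.\label{Th2}
\end{align}

Let $S_k$ be the coefficient of $\epsilon^{2k+2}\zeta^k$ in $S(\zeta)(B\theta)$. The same coefficient in \eqref{Th1} gives
\begin{equation}\label{Bwk}
\cB(w_k,\psi)=r^{m-2k-1}\langle S_k,\psi\rangle\,.
\end{equation}
The left hand side does not depend on $r$. So it vanishes unless $m=2k+1$. By periodicity, it vanishes also for constant $\psi$. By \eqref{dual}, there are unique numbers $y_{\gamma,k}$ such that
\[
b_k\equiv(2k)!\sum_\gamma a_\gamma y_{\gamma,k}z_\gamma^{-2k-1}
\]
has the same pairings as $w_k$ with all polynomial solutions. They satisfy $y_{\bar\gamma,k}=\bar y_{\gamma,k}$.

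With these numbers and with suitable $t_\gamma$, the right hand side of \eqref{wk} is the gradient of a periodic solution with singular part $b_k$. (For $k=0$ we use that the $A_\gamma$ span all matrices.) Its difference with $w_k$ pairs to zero with all polynomial solutions. In Somigliana's formula for this difference on an annulus, the integral on a small inner circle then vanishes, as one sees by expanding the fundamental solution in its Taylor series. So the singularity is removable, and the difference is constant. This proves \eqref{wk}, and it remains to identify the $y_{\gamma,k}$.

For $k=0$, equalities \eqref{dual} and \eqref{Bwk} give $4\pi i\sigma_\gamma N_\gamma y_{\gamma,0}=M:A_\gamma$. This is \eqref{init}.

Let $k\ge1$ and $m=2k+1$. We compute the coefficient of $\epsilon^{2k+2}\zeta^{k-1}$ in $\Theta(r)$ as $r\to0$. In \eqref{Th1}, the term $S(\zeta+\log r)(B\theta)$ contributes $k\langle S_k,\psi\rangle\log r$ plus a constant. The leading coefficients of index $j$ of $g_r$ and of $S(\zeta+\log r)$ are $O(r^{-2j-2})$, so the quadratic terms contribute $O(1)$. In \eqref{Th2} we use $Dw_j=Db_j+O(1)$. Comparing the coefficients of $\log r$, we obtain
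\begin{equation}\label{res}
k\,\cB(b_k,\psi)=\frac12\sum_{j+l=k-1}\int_\Sp D^3W(F)[Db_l,Db_j,D\psi]\,.
\end{equation}

We take $\psi=a_\gamma z_\gamma^{2k+1}$. For $\gamma'\ne\gamma''$ we write
\[
z_\gamma=x'z_{\gamma'}+x''z_{\gamma''}\,,\qquad x'\equiv\frac{p_\gamma-p_{\gamma''}}{p_{\gamma'}-p_{\gamma''}}\,,\qquad x''\equiv1-x'\,.
\]
By \eqref{wedge}, every monomial of degree $-2$ in $z_{\gamma'},z_{\gamma''}$ has integral zero on $\Sp$, except for $(z_{\gamma'}z_{\gamma''})^{-1}$, whose integral is $2\pi i(\sigma_{\gamma'}-\sigma_{\gamma''})/(p_{\gamma'}-p_{\gamma''})$. The binomial formula gives
\[
(2l+1)!\,(2j+1)!\int_\Sp z_{\gamma'}^{-2l-2}z_{\gamma''}^{-2j-2}z_\gamma^{2k}=(2k)!\,(x')^{2l+1}(x'')^{2j+1}\,\frac{2\pi i(\sigma_{\gamma'}-\sigma_{\gamma''})}{p_{\gamma'}-p_{\gamma''}}\,.
\]
For the same reason the integral vanishes if $\gamma'=\gamma''$. Let $C_{\gamma\gamma'\gamma''}\equiv D^3W(F)[A_\gamma,A_{\gamma'},A_{\gamma''}]$. Then \eqref{res} becomes
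\[
k\,\sigma_\gamma N_\gamma y_{\gamma,k}=\sum_{\gamma'\in\{1,2\}}\ \sum_{\gamma''\in\{\bar1,\bar2\}}\frac{C_{\gamma\gamma'\gamma''}}{p_{\gamma'}-p_{\gamma''}}\sum_{j+l=k-1}(x')^{2l+1}(x'')^{2j+1}y_{\gamma',l}\,y_{\gamma'',j}\,.
\]
Only triples of distinct indices contribute, since otherwise $x'x''=0$. By \eqref{D3} and \eqref{cofA},
\[
C_{1\bar12}=C_{1\bar1\bar2}=-4(\beta^2-1)\lambda_1\lambda_2\,,\qquad C_{12\bar2}=C_{\bar12\bar2}=-2(\beta^2-1)(\lambda_2^2+\beta^2\lambda_1^2)=\rho\beta\,C_{1\bar12}\,.
\]
So, with $g_0\equiv4(\beta^2-1)\lambda_1\lambda_2/\Delta$ and with sums over $j+l=k-1$,
\begin{align*}
ky_{1,k}&=-g_0\sum\Big[\frac\rho2\Big(\frac{\beta+1}{2\beta}\Big)^{2l+1}\Big(\frac{\beta-1}{2\beta}\Big)^{2j+1}y_{2,l}\bar y_{2,j}+\frac1{\beta+1}\Big(\frac2{\beta+1}\Big)^{2l+1}\Big(\frac{\beta-1}{\beta+1}\Big)^{2j+1}y_{2,l}\bar y_{1,j}\Big]\,,\\
ky_{2,k}&=\frac{g_0}\beta\sum\Big[\frac12\Big(\frac{\beta+1}2\Big)^{2l+1}\Big(\frac{1-\beta}2\Big)^{2j+1}y_{1,l}\bar y_{1,j}+\frac{\rho\beta}{\beta+1}\Big(\frac{2\beta}{\beta+1}\Big)^{2l+1}\Big(\frac{1-\beta}{\beta+1}\Big)^{2j+1}y_{1,l}\bar y_{2,j}\Big]\,.
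\end{align*}
We substitute $\beta+1=2c\sqrt\beta$, $\beta-1=2s\sqrt\beta$, and $g=g_0s/(2\rho\beta)$. We find that $y_{1,k}$ and $-\rho\beta^{-k}y_{2,k}$ satisfy \eqref{rec}.
\end{pf}

Let $\Gamma_1$ and $\Gamma_2$ be the images of the period lattice under $z_1$ and $z_2/\sqrt\beta$. Let $G_m(\Gamma)\equiv\sum_{w\in\Gamma\setminus\{0\}}w^{-m}$ be the Eisenstein sums.

\begin{prop}\label{prop:ek}
For $k\ge1$, the coefficient of $\epsilon^{2k+4}\zeta^k$ in the expansion of $E$ is
\begin{equation}\label{ek}
e_k=-4\pi\Delta\,(2k+1)!\ \re\Big(G_{2k+2}(\Gamma_1)\sum_{j+l=k}U_jU_l-\rho^{-2}G_{2k+2}(\Gamma_2)\sum_{j+l=k}V_jV_l\Big)\,.
\end{equation}
\end{prop}
\begin{pf}
By \eqref{KS} and Theorem \ref{thm:rep} (iv), the same coefficient in $\cJ$ is $-(2k+2)e_k$. Only the quadratic term of \eqref{Jquad} contributes to it, through the pairs $(w_j,w_l)$ with $j+l=k$. By \eqref{Mform} and \eqref{wk}, it equals
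\[
\sum_\gamma2\pi i\sigma_\gamma N_\gamma\sum_{j+l=k}y_{\gamma,j}y_{\gamma,l}\operatorname*{Res}_{z=0}\big(z\,\wp_\gamma^{(2j)}\wp_\gamma^{(2l)}\big)\,.
\]
The $t_\gamma$ do not appear because $\wp^{(2k)}$ has no term in $z^{-2}$. From $\wp(z)=z^{-2}+\sum_{m\ge1}(2m+1)G_{2m+2}z^{2m}$ we see that each residue is $(2k+2)!\,G_{2k+2}$. For $\gamma=2$, this Eisenstein sum is $\beta^{-k-1}G_{2k+2}(\Gamma_2)$. Formula \eqref{ek} follows.
\end{pf}

\section{Divergence of the dilute expansion}\label{div}

The factor $c^{2l+1}$ in \eqref{rec} suggests a growth like $c^{k^2}$, but cancellations have to be excluded. We do so for one value of $B$, and then we propagate the result. We set $m_k\equiv\max\{|U_k|,|V_k|\}$.

\begin{lem}\label{lem:growth}
There is $\delta_*>0$ with the following property. Assume that $U_0\ne0$ and that the four numbers
\[
s\,,\qquad\rho-1\,,\qquad|\arg U_0|\,,\qquad|U_0-V_0|/(s^2|U_0|)
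\]
are less than $\delta_*$. Then $m_k/m_{k-1}$ lies between two positive multiples of $c^{2k}/k$. Moreover, as $k\to\infty$, we have $\sum_{0<j<k}m_jm_{k-j}=o(m_k)$ and
\begin{equation}\label{asy}
U_k=-\frac{g\,c^{2k-1}}k\,\bar V_0V_{k-1}+o(m_k)\,,\qquad V_k=\frac{\rho^2g\,c^{2k-1}}k\,\bar U_0U_{k-1}+o(m_k)\,.
\end{equation}
\end{lem}
\begin{pf}
After dividing $U_k$ and $V_k$ by $g^k|U_0|^{k+1}$, we may assume that $g=|U_0|=1$. We set
\[
d_k\equiv\frac{c^{2k-1}-c^{-2k-1}}k\,,\qquad D_k\equiv d_1\cdots d_k\,,\qquad n_k\equiv m_k/D_k\,.
\]
Since $(\sinh x)/x$ increases, so does $d_k$. Hence $D_jD_l\le D_{j+l}$, and $d_k\ge d_1\ge s^2$ for small $s$. We claim that
\begin{equation}\label{ratio}
1/2\le n_k/n_{k-1}\le2\qquad\forall k\ge1\,.
\end{equation}
Let $o_*(1)$ denote quantities which tend to $0$ with $\delta_*$, uniformly in $k$. The terms with $j=0$ in \eqref{rec} contribute $-d_kV_{k-1}(1+o_*(1))$ to $U_k$ and $d_kU_{k-1}(1+o_*(1))$ to $V_k$. Since $c^{4k}-1\ge2ks^2$, a term with $j\ge1$ contributes to $U_k/D_k$ or to $V_k/D_k$ at most
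\begin{equation}\label{err}
\frac{2\rho^2s^{2j}}{1-c^{-4k}}\,n_jn_l\le\rho^2s^{2j-2}\Big(2s^2+\frac1k\Big)n_jn_l\,.
\end{equation}
For fixed $k$ we have $d_k/s^2\to2$ as $\delta_*\to0$. So $(U_k,V_k)/D_k$ tends to the solution $(u_k,v_k)$ of
\[
(u_0,v_0)=(1,1)\,,\quad(u_1,v_1)=(-1,1)\,,\quad u_k=-v_{k-1}-\frac{v_{k-2}}k\,,\quad v_k=u_{k-1}-\frac{u_{k-2}}k\,.
\]
Thus $n_0,\dots,n_4$ tend to $1,\ 1,\ 3/2,\ 7/6,\ 37/24$, and \eqref{ratio} holds for $k\le4$. Let $k\ge5$, and assume \eqref{ratio} for smaller indices. Then $n_j\le2^{j-1}n_1$ and $n_l\le2^jn_{k-1}$ in \eqref{err}. Summing over $j$, we get $|n_k/n_{k-1}-1|\le2/5+o_*(1)$. This proves \eqref{ratio}, and hence the first statement.

Next, $d_{j+p}/d_j\ge c^{2p}/(j+p)$. So \eqref{ratio} gives
\[
m_jm_{k-j}/m_k\le m_0(4kc^{-k})^j\qquad\text{for }1\le j\le k/2\,,
\]
and therefore $\sum_{0<j<k}m_jm_{k-j}=o(m_k)$. Consequently, the terms of \eqref{rec} with $j,l\ge1$ contribute $o(c^{2k}m_{k-1}/k)=o(m_k)$ to $U_k$ and $V_k$. The term with $l=0$, and the second half of the term with $j=0$, contribute $O(m_{k-1}/k)=o(m_k)$. What remains is \eqref{asy}.
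\end{pf}

We now show that these assumptions can be met, whatever the hole.

\begin{lem}\label{lem:point}
There are arbitrarily small symmetric matrices $B$, not multiples of $I$, which satisfy the assumptions of Lemma \ref{lem:growth} and the following two conditions.
\begin{enumerate}
\item[(i)] The disjoint union of $\Gamma_1\setminus\{0\}$ and $\Gamma_2\setminus\{0\}$ has exactly two elements $\pm w$ of least modulus.
\item[(ii)] The number $\bar U_0\bar V_0w^{-4}$ is not real.
\end{enumerate}
\end{lem}
\begin{pf}
Let $Y_\vartheta$ be the matrix which equals $\mathrm{diag}(-1,1)$ in the axes of angle $\vartheta$. We take $B=t(bI+Y_\vartheta)$, with $b$ bounded and $t\to0^+$. Then
\[
\Delta=4t+O(t^2)\,,\qquad\beta=1+\frac{2\omega t}{1+\omega}+O(t^2)\,,\qquad s=\frac{\omega t}{1+\omega}+O(t^2)\,,\qquad\rho=1+O(t^2)\,.
\]
By Lemma \ref{lem:M}, $\lambda_2M_{12}=\lambda_1M_{21}$. So \eqref{init} gives
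\begin{align}
\im V_0&=\frac{2\rho}{\lambda_1/\lambda_2+\lambda_2/\lambda_1}\im U_0=(1+O(t^2))\im U_0\,,\label{imag}\\
4\pi\Delta\re(U_0-V_0)&=-\frac{2t^2}{1+\omega}\tr\mathbb M(bI+Y_\vartheta)+O(t^3)\,.\nonumber
\end{align}
Since $\tr\mathbb MI<0$, there is a unique $b_0(\vartheta)$ for which $M^0\equiv\mathbb M(b_0I+Y_\vartheta)$ has trace zero. By the Intermediate Value Theorem, we can choose $b=b(t)\to b_0$ so that $\re(U_0-V_0)=0$. Then $U_0$ and $V_0$ tend to
\[
(M^0_{11}-M^0_{22}+2iM^0_{12})/(16\pi)\,.
\]
The map $Y_\vartheta\mapsto M^0$ is a Schur complement of $\mathbb M$. So it is symmetric and negative definite on the symmetric matrices of trace zero. Hence the limit above has positive real part, and its argument $\varphi(\vartheta)$ is a bounded real analytic function on $\R$. Moreover, $\varphi(\vartheta)=0$ when $Y_\vartheta$ is an eigenvector. By \eqref{imag},
\[
\limsup_{t\to0}|U_0-V_0|/(s^2|U_0|)\le C|\varphi(\vartheta)|\,,
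\]
with $C$ independent of $\vartheta$. So the assumptions of Lemma \ref{lem:growth} hold if $\vartheta$ is near a zero of $\varphi$ and $t$ is small.

The function $4\vartheta-2\varphi(\vartheta)$ is analytic and not constant. Thus we can choose such a $\vartheta$ with $\cos2\vartheta\ne0$ and $\sin(4\vartheta-2\varphi(\vartheta))\ne0$. For small $t$, the shortest vectors of $\Gamma_1$ and $\Gamma_2$ are, up to sign, among the images of the two generators of the lattice. Their squared moduli are
\[
q_{11}^2\,,\qquad q_{22}^2\,,\qquad q_{11}^2\big(1-2s\cos2\vartheta+O(s^2)\big)\,,\qquad q_{22}^2\big(1+2s\cos2\vartheta+O(s^2)\big)\,.
\]
The least of these numbers is attained only once, which is (i). Finally, the argument of $\bar U_0\bar V_0w^{-4}$ tends to $4\vartheta-2\varphi(\vartheta)$, and (ii) follows.
\end{pf}

We can now answer question (j).

\begin{thm}\label{thm:div}
Let $W$ be as in \eqref{neo}, and let $\Omega$ and $q$ be as in Section \ref{introd}. Let $c>1$ be as in \eqref{betac}. Let $\sum_j\epsilon^jP_j(\log(1/\epsilon))$ be the expansion of $E$, and let $e_k$ be the coefficient of $\epsilon^{2k+4}\log^k(1/\epsilon)$ in it. Then the following statements hold for almost every symmetric matrix $B$ in a neighbourhood of $0$.
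\begin{enumerate}
\item[(i)] $\displaystyle\limsup_{k\to\infty}|e_k|^{1/k^2}=\limsup_{k\to\infty}\|Dw_k\|_{C^0(\partial Q)}^{1/k^2}=c$. In particular, these coefficients are not $O(C^k(k!)^p)$ for any $C$ and $p$, and the exponent $J^2$ in \eqref{G} cannot be replaced by $o(J^2)$ in Theorem \ref{thm:rep}.
\item[(ii)] For almost every $\epsilon\in]0,1[$, the terms of the series $\sum_j\epsilon^jP_j(\log(1/\epsilon))$ are unbounded.
\item[(iii)] Neither $E(\epsilon)$ nor $Du(\epsilon,\cdot)_{|\partial Q}$ can be written, for small $\epsilon>0$, as $\Psi(\phi_1(\epsilon),\dots,\phi_m(\epsilon))$, with $\Psi$ real analytic near $0\in\R^m$ and with functions $\phi_j(\epsilon)=\epsilon^{a_j}|\log\epsilon|^{b_j}$, $a_j,b_j\in\R$, which tend to $0$ with $\epsilon$.
\end{enumerate}
\end{thm}
\begin{pf}
\emph{A lower bound at one point.} Let $B$ and $w$ be as in Lemma \ref{lem:point}. We assume that $w\in\Gamma_1$. In the other case one exchanges $U$ and $V$. We consider the bounded sequence
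\[
\upsilon_k\equiv U_0U_kw^{-2k-2}|w|^{2k}/m_k\,.
\]
By \eqref{ek} and Lemma \ref{lem:growth},
\[
e_k=-16\pi\Delta\,(2k+1)!\,m_k|w|^{-2k}\big(\re\upsilon_k+o(1)\big)\,.
\]
By \eqref{asy}, $\max\{|U_k|/m_k,|U_{k+1}|/m_{k+1}\}$ stays away from $0$ for large $k$. So $\upsilon_k$ does not tend to $0$. Applying \eqref{asy} twice, we get
\[
\upsilon_{k+2}=-r_k\bar U_0\bar V_0w^{-4}\upsilon_k+o(1)\,,
\]
with real numbers $r_k$ between two positive constants. If $\re\upsilon_k$ tended to $0$, then so would $\im\upsilon_k$, by Lemma \ref{lem:point} (ii). Hence $\re\upsilon_k$ does not tend to $0$. Since $\log m_k=k^2\log c+O(k\log k)$, we have $\limsup|e_k|^{1/k^2}=c$ for this $B$.

\emph{An upper bound for complex parameters.} We parametrize $B$ by $(\lambda_1,\lambda_2,\vartheta)$. These parameters range in the convex open set $\mathcal P$ where $\lambda_1<\lambda_2$ are close to $1$ and $\vartheta\in\R$. Let $\mathcal K\subseteq\mathcal P$ be a compact convex set which contains the point just considered. The functions $c,s,\rho,g,U_0,V_0,\bar U_0,\bar V_0$, and the generators of $\Gamma_1,\Gamma_2$ and of their conjugates, are real analytic on $\mathcal P$. We extend each of them holomorphically and boundedly to a bounded connected neighbourhood $\mathcal D$ of $\mathcal K$ in $\C^3$. We take $\mathcal D$ so small that $|s|<1<|c|$ on it and that the four lattices stay uniformly nondegenerate.

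Then \eqref{rec}, its conjugate, and \eqref{ek} extend $U_k,V_k,\bar U_k,\bar V_k,e_k$ holomorphically to $\mathcal D$. If $j+l=k-1$, then $j^2+l^2+2l+1\le k^2$. So by induction the four sequences are bounded by $C^{2k+1}|c|^{k^2}$. Hence, for a suitable $C$, the holomorphic functions
\[
f_k\equiv\frac{e_k}{C^k(2k+1)!\,c^{k^2}}
\]
are bounded by $1$ on $\mathcal D$. In particular, $\limsup|e_k|^{1/k^2}\le c$ on $\mathcal K$.

\emph{Proof of (i).} Suppose that the last inequality is strict on a subset of $\mathcal K$ of positive measure. Then there are $\delta>0$, $k_0$, and a set $\mathcal K'\subseteq\mathcal K$ of positive measure, such that $|f_k|\le e^{-\delta k^2}$ on $\mathcal K'$ for all $k\ge k_0$. A subset of $\R^3$ of positive measure is not pluripolar in $\C^3$. So the Two Constants Theorem applies (cf.~Klimek \cite[Ch.~4]{Kl91}): for each $z\in\mathcal D$ there is $p>0$ such that $|f(z)|\le(\sup_{\mathcal K'}|f|)^p$ for all holomorphic $f$ bounded by $1$ on $\mathcal D$. This contradicts the lower bound. Since $\mathcal K$ is arbitrary, $\limsup|e_k|^{1/k^2}=c$ almost everywhere in $\mathcal P$, and hence for almost every small symmetric $B$.

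The upper bound for $Dw_k$ follows from \eqref{wk} and the bound on $U_k,V_k$. The lower bound follows from that for $e_k$, because $|e_k|\le C\sum_{j+l=k}\|Dw_j\|_{C^0(\partial Q)}\|Dw_l\|_{C^0(\partial Q)}$ by \eqref{Jquad}.

\emph{Proof of (ii).} If $e_k\ne0$, then $P_{2k+4}$ has degree $k$ and leading coefficient $e_k$. The real numbers within distance $k^{-3}$ of its zeros form a set of measure at most $2k^{-2}$. By the Borel--Cantelli Lemma, for almost every $\zeta$ we have $|P_{2k+4}(\zeta)|\ge|e_k|k^{-3k}$ for all large $k$. So (ii) follows from (i).

\emph{Proof of (iii).} Assume that $E$ has such a representation. For each $j$, either $a_j>0$, or $a_j=0$ and $b_j<0$. We expand $\Psi$ and group the terms by powers of $\epsilon$. The exponents form a discrete set. The factor of each power is a convergent series in real powers of $\zeta$, whose exponents are finitely many or decrease to $-\infty$. Comparing dominant terms one at a time, we see that this expansion coincides with that of Theorem \ref{thm:rep}. Hence $e_k$ is the sum of the Taylor coefficients of $\Psi$ over the multi-indices $(l_1,\dots,l_m)$ with $\sum l_ja_j=2k+4$ and $\sum l_jb_j=k$. These have length $O(k)$. Therefore $|e_k|\le C^k$, which contradicts (i). The same argument applies to $Du(\epsilon,\cdot)_{|\partial Q}$ and $Dw_k$.
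\end{pf}

\end{document}
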